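\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage,mathtools,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bM}{\mathbf{M}}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{letthm}{Theorem}
\renewcommand{\theletthm}{\Alph{letthm}}
\numberwithin{equation}{section}

\begin{document}

\title{Consecutive Bernoulli numbers modulo a prime and a question of Seki}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a prime $p$ divides fewer than $\sqrt{p/2}$ consecutive terms of the sequence of Bernoulli numbers $B_2,B_4,\dots,B_{p-3}$. In particular, the least odd $k\geq 3$ with $p\nmid B_{p-k}$ is less than $\sqrt{2p}$. This answers a question of Seki, who asked for any power saving over the linear bound given by the class number formula. We also prove that this least $k$ exceeds $K$ only on a set of primes of upper density $O(K^{-1}\log K)$.
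\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $p\geq 5$ be a prime. The Bernoulli numbers $B_2,B_4,\dots,B_{p-3}$ are $p$-integral, and an even integer $2\le n\le p-3$ is called an \textit{irregular index} of $p$ if $p\mid B_n$. Since the work of Kummer and Herbrand, these indices have been known to control the $p$-part of the class group of $\QQ(\mu_p)$. The largest indices are of particular interest. For odd $k\geq 3$, the residue of $B_{p-k}/k$ is the reduction of the $p$-adic zeta value $\zeta_p(k)$, and as $p$ varies these residues form the finite analogue of $\zeta(k)$ in the theory of Kaneko and Zagier (see \cite{Kan19}). Following Seki \cite[\S 5]{Sek24}, we put
\[
\eth_p\coloneqq\min\{k\geq 3 \text{ odd}: p\nmid B_{p-k}\}.
\]
As $B_2=1/6$, we have $\eth_p\le p-2$. The primes with $\eth_p>3$ are the \textit{Wolstenholme primes}, and only two of them are known \cite{BHMT22}.

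Irregular indices are rare in computations, but it is hard to prove that a given index is not irregular. The classical approach compares the number of irregular indices with the size of the relative class number of $\QQ(\mu_p)$, and shows that there are at most about $p/4$ of them. Seki deduced in this way that $\eth_p\le (p-3)/2$ for $p\geq 11$. He asked for a bound of the form $\eth_p\le p^{1-\varepsilon}$ with $\varepsilon>0$, and he posed the stronger problem of showing that $\eth_p$ is bounded \cite[\S 5]{Sek24}.

There has been recent progress for varying $p$. Matsusaka \cite{Mat26} proved by a determinant method that $\eth_p\le 5$ for infinitely many $p$. Bachmann \cite{Bac26} adapted the method to show that $\eth_p=3$ for infinitely many $p$, and in \cite{Wol26} this is shown for more than a quarter of all primes. These results say nothing about the remaining primes, for which, as far as we know, the linear bound has not been improved.

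Our first result answers Seki's question on power savings: we have $\eth_p<\sqrt{2p}$ for every $p\geq 5$. It is a special case of a bound for the length of any run of consecutive irregular indices (Theorem A). Our second result establishes the boundedness of $\eth_p$ away from a set of primes of arbitrarily small density, with an estimate that is uniform in all parameters (Theorem B).

\subsection{Outline of the argument}

Both proofs use the Bernoulli polynomials $B_v(x)$ modulo $p$. A run of irregular indices ending at $v-1$ makes $B_v(x)$ vanish to high order at $x=0$. The translates $B_v(x-a)$ then vanish to high order at integers and half-integers. Moreover, consecutive translates differ by a constant times a $(v-1)$-st power of a linear form. The space spanned by a few translates is therefore very highly ramified, and its total ramification is limited by the degree of its Wronskian. This gives the following.

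\begin{letthm}[Theorem \ref{thm:runs} and Corollary \ref{cor:least}]
Let $p$ be a prime, $h\geq 1$ an integer, and $n$ an even integer with $2h\le n\le p-3$. If $p$ divides each of $B_n,B_{n-2},\dots,B_{n-2h+2}$, then
\[
(2h+3)^2\le 2n+5.
\]
In particular $h<\sqrt{p/2}$, and $\eth_p\le\sqrt{2p-1}$ for every prime $p\geq 5$.
\end{letthm}

Note that the displayed bound involves only the position of the run, and is independent of $p$.

\subsubsection*{Almost all primes}

Much more can be said if a small set of primes is discarded.

\begin{letthm}[Theorem \ref{thm:density} and Corollary \ref{cor:density}]
There is an absolute constant $C$ such that, for all $X\geq 2$ and $K\geq 2$,
\[
\sum_{\substack{5\le p\le X\\ \eth_p>K}}\log p\ \le\ C\,\frac{\log K}{K}\,X .
\]
In particular, if $\psi$ is any function tending to infinity, then $\eth_p\le\psi(p)$ for a set of primes of density one.
\end{letthm}

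When $\eth_p>K$, the first $K-1$ Taylor coefficients of $B_{p-2}(x)/(p-2)$ at a small positive integer are the reductions of rational numbers which do not depend on $p$. We use these numbers to build a matrix over $\QQ$ with $N$ columns, where $N$ is about $4X$. Modulo any prime $p\le X$ with $\eth_p>K$ that is not too small, the columns come from polynomials of degree less than $N/2$, so the rank is at most $N/2$. Over $\QQ$ the rank is $N$; this zero estimate is proved in the last section. A non-zero maximal minor is thus divisible by a high power of each of these primes, and the theorem follows on bounding its height.

\subsubsection*{Compatibility with conjectures}

The expected truth is that $\eth_p$ is bounded, and Seki asks whether $\eth_p\le 5$ always holds. We do not prove boundedness for all primes. Nor does Theorem B exhibit a particular $k$ for which $p\nmid B_{p-k}$ holds for almost all $p$.

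\subsubsection*{Comparison with earlier methods}

Counting the zeros of a Wronskian in characteristic $p$ is a standard device, familiar from the work of St\"ohr and Voloch \cite{SV86}. Our contribution in Theorem A is the choice of the linear system. The strategy of Theorem B, in which a drop of rank modulo many primes is played against the size of one determinant, is that of \cite{Mat26} and \cite{Bac26}. To reach density one we need the divisibility to exceed the size by a factor that tends to infinity. We obtain this by using about $K$ Taylor coefficients at each point, and by clearing poles \textit{before} differentiating, so that the logarithmic height of an entry depends on $K$ only through a factor $\log K$. The zero estimate is an analogue, for a difference equation, of Shidlovskii's lemma \cite{Shi89}. The bounds for derivatives of binomial coefficients are of a kind that is customary in irrationality proofs, for instance in \cite{BR01}.

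\subsection{Notations and conventions}

The letters $p$ and $\ell$ denote primes, and always $p\geq 5$. We write $v_\ell$ for the $\ell$-adic valuation. For a rational number $b$, the notation $p\mid b$ means $v_p(b)>0$. The order of vanishing of a rational function at $x=c$ is written $\ord_c$, and $[t^j]F$ is the coefficient of $t^j$ in $F$. We put $\partial^{[k]}=\frac1{k!}(d/dx)^k$. This operator sends $x^m$ to $\binom mk x^{m-k}$, so it also acts on $\FF_p[x]$. Constants implied by $\ll$ and $O(\cdot)$ are absolute, unless a dependence is shown by a subscript.

\section{Bernoulli polynomials and Wronskians}

The Bernoulli polynomials are defined by $ze^{xz}/(e^z-1)=\sum_{v\geq 0}B_v(x)z^v/v!$, and $B_v=B_v(0)$. We have $B_v=0$ for odd $v\geq 3$. The generating function gives the identities
\begin{align}
B_v(x)&=\sum_{j=0}^v\binom vj B_{v-j}\,x^j, \label{eq:taylor}\\
B_v(x+1)-B_v(x)&=v\,x^{v-1}, \label{eq:difference}\\
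B_v(x)+B_v(x+\tfrac12)&=2^{1-v}B_v(2x). \label{eq:duplication}
\end{align}
By the von Staudt--Clausen theorem \cite[Theorem 5.10]{Was97}, the number $B_m$ is $p$-integral for $0\le m\le p-2$. So for $1\le v\le p-2$ the polynomial $B_v(x)$ reduces to a monic element of $\FF_p[x]$ of degree $v$, which satisfies the same three identities.

Let $V\subset\FF_p[x]$ be a subspace of dimension $m+1$. Gaussian elimination shows that the non-zero elements of $V$ have exactly $m+1$ different degrees $d_0<\dots<d_m$. In the same way, they have exactly $m+1$ different orders of vanishing $e_0(c)<\dots<e_m(c)$ at each $c\in\FF_p$.

\begin{defi}
The \emph{weight} of $V$ at $c$ is $w_V(c)\coloneqq\sum_{i=0}^m\big(e_i(c)-i\big)$.
\end{defi}

Every term of this sum is non-negative. We shall need the following form of Pl\"ucker's formula.

\begin{lemma}\label{lem:plucker}
If $d_m<p$, then $\sum_{c\in\FF_p}w_V(c)\le\sum_{i=0}^m(d_i-i)$.
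\end{lemma}

\begin{proof}
For a basis $f_0,\dots,f_m$ of $V$, let $W=\det\big(f_j^{(i)}\big)_{0\le i,j\le m}$. A change of basis multiplies $W$ by a non-zero constant.

Choose first $f_j$ monic of degree $d_j$. Then $W$ has degree at most $\sum(d_i-i)$, and its coefficient in that degree is
\[
\det\big(d_j(d_j-1)\cdots(d_j-i+1)\big)_{i,j}=\prod_{i<j}(d_j-d_i).
\]
This is non-zero in $\FF_p$ because $d_m<p$. So $W\neq0$.

Now fix $c$, and choose $f_j$ with $\ord_cf_j=e_j(c)$. The $(i,j)$ entry of the matrix has order at least $e_j(c)-i$ at $c$, so $\ord_cW\geq w_V(c)$. Summing over $c$ gives the result.
\end{proof}

\section{Runs of irregular indices}

\subsection{The length of a run}

\begin{thm}\label{thm:runs}
Let $h\geq 1$, and let $n$ be even with $2h\le n\le p-3$. If $p$ divides $B_n,B_{n-2},\dots,B_{n-2h+2}$, then $(2h+3)^2\le 2n+5$.
\end{thm}

\begin{proof}
Since $p\nmid B_2$, we have $n\geq 2h+2$. Put $v=n+1$ and $L=2h+1$, so that $L\le v-2$ and $v\le p-2$. Let $Q\in\FF_p[x]$ be the reduction of $B_v(x)$.

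The numbers $B_v,B_{v-1},\dots,B_{v-2h}$ all vanish modulo $p$. For those of even index this is the hypothesis, and the others have odd index at least $v-2h\geq 3$. On the other hand, the coefficient of $x^{v-2}$ in $Q$ is $v(v-1)/12\neq 0$. So \eqref{eq:taylor} gives
\begin{equation}\label{eq:ord0}
L\le\ord_0Q\le v-2 .
\end{equation}
It then follows from \eqref{eq:difference} and \eqref{eq:duplication} that
\begin{equation}\label{eq:ord1}
\ord_1Q\geq L,\qquad \ord_{1/2}Q\geq L .
\end{equation}

Let $V$ be the span of the translates $Q(x-a)$ for $0\le a\le h$. For $0\le i\le h$, the $i$-th backward difference of $Q$ lies in $V$ and has degree $v-i$, since $v(v-1)\cdots(v-i+1)\neq0$ in $\FF_p$. Hence $\dim V=h+1$, the degrees occurring in $V$ are $v-h,\dots,v$, and Lemma \ref{lem:plucker} gives
\begin{equation}\label{eq:total}
\sum_{c\in\FF_p}w_V(c)\le(h+1)(v-h).
\end{equation}

We bound the weights from below at the points $j/2$ with $0\le j\le 2h+2$. These are distinct in $\FF_p$, as $2h+2<p$.

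\begin{enumerate}[(i)]
\item Let $c\in\{1,\dots,h\}$. By \eqref{eq:difference}, the space $V$ contains
\[
Q(x-c+1)-Q(x-c)=v(x-c)^{v-1}.
\]
It also contains $Q(x-c)$, whose order at $c$ lies between $L$ and $v-2$ by \eqref{eq:ord0}. So $e_h(c)\geq v-1$ and $e_{h-1}(c)\geq L$, and therefore
\[
w_V(c)\geq(v-1-h)+(L-h+1)=v+1 .
\]
\item Let $c$ be one of the $h+3$ points $0,\ h+1,\ \tfrac12,\ \tfrac32,\dots,h+\tfrac12$. By \eqref{eq:ord0} and \eqref{eq:ord1}, one of the translates $Q(x-a)$ with $0\le a\le h$ has order at least $L$ at $c$. So $w_V(c)\geq L-h=h+1$.
\end{enumerate}

Substituting in \eqref{eq:total}, we find
\[
h(v+1)+(h+3)(h+1)\le(h+1)(v-h).
\]
This simplifies to $v\geq 2h^2+6h+3$, that is, to $(2h+3)^2\le 2v+3=2n+5$.
\end{proof}

\subsection{The largest indices}

\begin{cor}\label{cor:least}
For every prime $p\geq 5$ we have $\eth_p\le\sqrt{2p-1}$.
\end{cor}

\begin{proof}
If $\eth_p=3$, this holds because $p\geq 5$. Otherwise apply Theorem \ref{thm:runs} with $n=p-3$ and $h=(\eth_p-3)/2$.
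\end{proof}

Let $\omega$ be the Teichm\"uller character, and let $\zeta_p(k)=L_p(k,\omega^{1-k})$, where $L_p$ is the Kubota--Leopoldt $L$-function.

\begin{cor}\label{cor:zeta}
For every prime $p\geq 5$ there is an odd $k$ with $3\le k\le\sqrt{2p-1}$ such that $\zeta_p(k)$ is a $p$-adic unit, and the $\omega^k$-eigenspace of the $p$-part of the class group of $\QQ(\mu_p)$ is trivial.
\end{cor}

\begin{proof}
Take $k=\eth_p$. The character $\omega^{1-k}=\omega^{p-k}$ is non-trivial, so the values of its $p$-adic $L$-function at integers are all congruent modulo $p$ \cite[Corollary 5.13]{Was97}. The interpolation formula \cite[Theorem 5.11]{Was97} then gives
\[
\zeta_p(k)\equiv L_p\big(1-(p-k),\omega^{p-k}\big)=-(1-p^{p-k-1})\frac{B_{p-k}}{p-k}\equiv\frac{B_{p-k}}k\not\equiv0\pmod p .
\]
The second assertion follows from Herbrand's theorem \cite[Theorem 6.17]{Was97}, which states that $p\mid B_{p-k}$ whenever the eigenspace is non-trivial.
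\end{proof}

\section{The bound for almost all primes}

\subsection{Expansions at the positive integers}

For an integer $a\geq 1$, define
\[
f_a(x)\coloneqq\sum_{\nu=1}^{a-1}\frac{a-\nu}{(x-\nu)^3}\in\QQ(x).
\]
If $a<p$, then $f_a$ reduces modulo $p$ to a rational function which is regular at $x=a$. Let $Q_p\in\FF_p[x]$ be the reduction of $B_{p-2}(x)/(p-2)$.

\begin{lemma}\label{lem:expansion}
Let $K\geq2$ be an integer with $\eth_p>K$. Then $\ord_a(Q_p-f_a)\geq K-1$ in $\FF_p(x)$ for all $1\le a<p$.
\end{lemma}

\begin{proof}
We have $K\le p-3$, since $\eth_p\le p-2$. For $2\le k\le K$ the number $B_{p-k}$ vanishes modulo $p$: by hypothesis if $k$ is odd, and because $p-k\geq 3$ is odd if $k$ is even. So $\ord_0Q_p\geq K-1$ by \eqref{eq:taylor}. Iterating \eqref{eq:difference} gives
\[
Q_p(x)=Q_p(x-a)+(x-a)^{p-3}+\sum_{\nu=1}^{a-1}\frac{(x-\nu)^p}{(x-\nu)^3}.
\]
The first two terms have order at least $K-1$ at $a$. As $(x-\nu)^p=(a-\nu)+(x-a)^p$ in $\FF_p[x]$, the sum agrees with $f_a$ to order $p$ at $a$.
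\end{proof}

\subsection{The auxiliary matrix}\label{sec:matrix}

Fix integers $r\geq 1$ and $n\geq 2(r+1)$, and put
\[
J=10r+22,\qquad K=J+r=11r+22,\qquad N=rn .
\]
Let
\[
E(x)\coloneqq\binom{x-1}{n}^3=\left(\frac{(x-1)(x-2)\cdots(x-n)}{n!}\right)^3 .
\]
Then $Ef_a$ is a polynomial for each $1\le a\le n$. We consider the differential operators
\[
D_{i,k}\coloneqq\binom{x-1}{i}\,\partial^{[k]}\qquad(0\le i<n,\quad 0\le k<r).
\]

\begin{defi}
Let $\bM$ be the matrix over $\QQ$ whose rows are indexed by the pairs $(a,j)$ with $1\le a\le n$ and $0\le j<J$, whose $N$ columns are indexed by the pairs $(i,k)$ above, and whose entries are
\[
\bM_{(a,j),(i,k)}\coloneqq[t^j]\ \big(D_{i,k}(Ef_a)\big)(a+t).
\]
\end{defi}

\begin{prop}\label{prop:rank}
The matrix $\bM$ has rank $N$ over $\QQ$.
\end{prop}

We postpone the proof to Section \ref{sec:rank}. Modulo the primes that we wish to count, the rank can be much smaller.

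\begin{lemma}\label{lem:rankmodp}
If $p>n$ and $\eth_p>K$, then $\bM$ is $p$-integral and has rank at most $p+4n$ modulo $p$.
\end{lemma}

\begin{proof}
The denominators of the entries divide $(n!)^4$, which is prime to $p$. By Lemma \ref{lem:expansion}, we have $Ef_a\equiv EQ_p$ modulo $(x-a)^{K-1}$ in $\FF_p[x]$. The operator $D_{i,k}$ lowers orders of vanishing by at most $r-1$, and $K-r=J$. Hence
\[
D_{i,k}(Ef_a)\equiv D_{i,k}(EQ_p)\pmod{(x-a)^J}\qquad(1\le a\le n).
\]
The polynomial $D_{i,k}(EQ_p)$ is independent of $a$ and has degree less than $p+4n$. So every column of $\bM$ modulo $p$ lies in the image of the linear map $F\mapsto\big([t^j]F(a+t)\big)_{a,j}$ on the space of polynomials of degree less than $p+4n$.
\end{proof}

\subsection{The height of the entries}

\begin{lemma}\label{lem:binomial}
Let $0\le m\le n$, and let $S$ be $\{1,\dots,m\}$ with at most one element removed. Put $P(x)=\frac1{m!}\prod_{\mu\in S}(x-\mu)$. For $1\le a\le n$, write $P(a+t)=\sum_j c_jt^j$. Then:
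\begin{enumerate}[\upshape(a)]
\item $\sum_j|c_j|\le 2^n$;
\item $v_\ell(c_j)\geq-\min\big(v_\ell(n!),\,(j+1)\lambda_\ell\big)$ for every prime $\ell$, where $\lambda_\ell=\lfloor\log n/\log\ell\rfloor$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum in (a) is at most $\frac1{m!}\prod_{\mu=1}^m(|a-\mu|+1)$. This equals $a!\,(m+1-a)!/m!\le 1$ if $a\le m$, and $\binom am\le 2^n$ if $a>m$.

In (b), the bound $-v_\ell(n!)$ is clear. For the other one, note that $m!\,c_j$ is a sum of products, each obtained from the $m$ consecutive integers $a-1,\dots,a-m$ by omitting at most $j+1$ of them. For each $e\geq1$, at least $\lfloor m/\ell^e\rfloor-(j+1)$ factors of such a product are divisible by $\ell^e$. Summing over $1\le e\le\lambda_\ell$ shows that the product has valuation at least $v_\ell(m!)-(j+1)\lambda_\ell$.
\end{proof}

\begin{lemma}\label{lem:height}
There is a positive integer $\Lambda$, with no prime factor greater than $n$, such that the entries of $\Lambda\bM$ are integers of absolute value at most $\exp(O(n\log K))$.
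\end{lemma}

\begin{proof}
Fix $(a,j)$ and $(i,k)$. Put $P_0(x)=\binom{x-1}i$ and $P_\nu(x)=\binom{x-1}n/(x-\nu)$ for $1\le\nu\le n$. Lemma \ref{lem:binomial} applies to all these polynomials, and
\[
\bM_{(a,j),(i,k)}=\sum_{\nu=1}^{a-1}(a-\nu)\sum_{j_1+j_2=j}\binom{j_2+k}{k}\cdot[t^{j_1}]P_0(a+t)\cdot[t^{j_2+k}]P_\nu(a+t)^3 .
\]
Since $j+k\le K$, part (a) of that lemma bounds the absolute value of this entry by $n^22^{K+4n}$. This is $\exp(O(n))$, because $K\le 11n$.

The entry is also an integral linear combination of products of four Taylor coefficients of the $P_\nu$, whose indices add up to $j+k\le K$. By part (b), it becomes an integer after multiplication by
\[
\Lambda\coloneqq\prod_{\ell\le n}\ell^{\,\min(4v_\ell(n!),\ (K+4)\lambda_\ell)} .
\]
It remains to show that $\log\Lambda\ll n\log K$. If $K\geq\sqrt n$, then $\log\Lambda\le4\log n!\le8n\log K$. If $K<\sqrt n$, we split the product at $n/K>\sqrt n$, and use $v_\ell(n!)\le n/(\ell-1)$. The estimates of Chebyshev and Mertens give
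\[
\log\Lambda\le(K+4)\,\pi(n/K)\log n+4n\sum_{n/K<\ell\le n}\frac{\log\ell}{\ell-1}\ll n+n\log K.\qedhere
\]
\end{proof}

\subsection{The density estimate}

\begin{thm}\label{thm:density}
For all $X\geq 2$ and $K\geq 2$ we have
\[
\sum_{\substack{5\le p\le X\\ \eth_p>K}}\log p\ll\frac{\log K}K\,X .
\]
\end{thm}

\begin{proof}
For $K<198$ this is Chebyshev's bound. Otherwise, after decreasing $K$ by less than $11$, we may suppose that $K=11r+22$ for an integer $r\geq 16$. By Corollary \ref{cor:least} the sum is empty unless $X>K^2/2$, so we assume this too. Put
\[
n=\lceil 4X/r\rceil .
\]
Then $n\geq 2K^2/r\geq 2(r+1)$, so the construction of Section \ref{sec:matrix} applies. We have $n\ll X/K$, $X\le N/4$ and $4n\le N/4$.

By Proposition \ref{prop:rank}, the integer matrix $\Lambda\bM$ has an $N\times N$ submatrix with determinant $\Delta\neq0$. By Lemma \ref{lem:height},
\begin{equation}\label{eq:upper}
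\log|\Delta|\le\log N!+O(Nn\log K)\ll Nn\log K .
\end{equation}

Let $n<p\le X$ be a prime with $\eth_p>K$. By Lemma \ref{lem:rankmodp}, the submatrix has rank at most $p+4n\le N/2$ modulo $p$. So at least $N/2$ of its elementary divisors are multiples of $p$, and $v_p(\Delta)\geq N/2$. Together with \eqref{eq:upper}, this gives
\[
\frac N2\sum_{\substack{n<p\le X\\ \eth_p>K}}\log p\ \le\ \log|\Delta|\ \ll\ Nn\log K .
\]
The primes $p\le n$ contribute $O(n)$ to the sum in the theorem. The whole sum is therefore $\ll n\log K\ll X K^{-1}\log K$.
\end{proof}

\begin{cor}\label{cor:density}\
\begin{enumerate}[\upshape(a)]
\item The primes with $\eth_p>K$ have upper density $O(K^{-1}\log K)$ among all primes.
\item If $\psi(p)\to\infty$, then the primes with $\eth_p\le\psi(p)$ have density one.
\item For each $0<\theta<1$ we have $\sum_{5\le p\le X}\eth_p^{\,\theta}\log p\ll_\theta X$.
\end{enumerate}
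\end{cor}

\begin{proof}
Treating the primes below $\sqrt X$ separately, we see from Theorem \ref{thm:density} that
\[
\#\{p\le X:\eth_p>K\}\ll\sqrt X+\frac{\log K}K\cdot\frac X{\log X}.
\]
This gives (a). For each fixed $K$, all but finitely many of the primes with $\eth_p>\psi(p)$ satisfy $\eth_p>K$, so (b) follows from (a). For (c), the primes with $2^i<\eth_p\le2^{i+1}$ contribute $O(i\,2^{i(\theta-1)}X)$, and we sum over $i\geq 1$.
\end{proof}

In particular, for almost all $p$ the integer $k$ in Corollary \ref{cor:zeta} can be taken to be at most $\psi(p)$.

\section{Proof of Proposition \ref{prop:rank}}\label{sec:rank}

Throughout this section we work in characteristic $0$. For $a\geq 1$ and $0\le k<r$, put
\[
\varphi_k(a,x)\coloneqq\sum_{\nu=1}^{a-1}\frac{a-\nu}{(x-\nu)^{k+3}},\qquad\text{so that}\qquad\partial^{[k]}f_a=(-1)^k\binom{k+2}2\varphi_k(a,x).
\]
Shifting the index of summation shows that
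\begin{equation}\label{eq:shift}
\varphi_k(a+1,x+1)=\varphi_k(a,x)+\frac a{x^{k+3}} .
\end{equation}

We encode this relation in a difference module. Let $\mathcal M$ be the $\QQ(x)$-vector space with basis $\mathbf 1,Y,\Phi_0,\dots,\Phi_{r-1}$. Let $\sigma:\mathcal M\to\mathcal M$ be the additive map which satisfies $\sigma(u(x)G)=u(x+1)\sigma(G)$ for $u\in\QQ(x)$, and
\[
\sigma\mathbf 1=\mathbf 1,\qquad\sigma Y=Y+\mathbf 1,\qquad\sigma\Phi_k=\Phi_k+x^{-k-3}\,Y .
\]
For $a\geq1$, let $\ev_a:\mathcal M\to\QQ(x)$ be the $\QQ(x)$-linear map sending $\mathbf 1$, $Y$, $\Phi_k$ to $1$, $a$, $\varphi_k(a,x)$ respectively. Then \eqref{eq:shift} says that
\begin{equation}\label{eq:ev}
(\ev_a\sigma G)(x)=(\ev_{a+1}G)(x+1)\qquad\text{for all }G\in\mathcal M .
\end{equation}

\begin{lemma}\label{lem:socle}
Every non-zero $\QQ(x)$-subspace $\mathcal W\subset\mathcal M$ with $\sigma\mathcal W\subset\mathcal W$ contains either $\mathbf 1$ or $Y-(x+\alpha)\mathbf 1$ for some $\alpha\in\QQ$.
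\end{lemma}

\begin{proof}
Choose a non-zero $H=\sum_kc_k\Phi_k+uY+u_0\mathbf 1$ in $\mathcal W$ with as few non-zero $c_k$ as possible. We claim that all the $c_k$ vanish. If not, we may scale $H$ so that one of them is $1$. Then $\sigma H-H\in\mathcal W$ involves fewer of the $\Phi_k$, so it is zero. The $c_k$ are then rational functions of period $1$, hence constants, and the coefficient of $Y$ gives
\[
u(x+1)-u(x)=-\sum_kc_kx^{-k-3}.
\]
The right-hand side has exactly one pole in $\ZZ$. So $u$ has poles in $\ZZ$; let $m_1\le m_2$ be the least and the greatest of them. Then $u(x+1)-u(x)$ has poles at both $m_1-1$ and $m_2$. This contradiction proves the claim.

If $u=0$, then $\mathbf 1\in\mathcal W$. Otherwise we may assume $u=1$, and then
\[
\sigma H-H=\big(1+u_0(x+1)-u_0(x)\big)\mathbf 1 .
\]
If this is non-zero, then again $\mathbf 1\in\mathcal W$. If it is zero, then $u_0(x)+x$ is constant, and $H$ has the second form.
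\end{proof}

\begin{lemma}\label{lem:zero}
Let $G=\sum_{k<r}C_k\Phi_k$, where the $C_k\in\QQ[x]$ have degree at most $4n$. If $\ord_a(\ev_aG)\geq J$ for all $1\le a\le n$, then $G=0$.
\end{lemma}

\begin{proof}
Suppose $G\neq 0$. Let $d\le r+2$ be the largest integer such that $G,\sigma G,\dots,\sigma^{d-1}G$ are linearly independent over $\QQ(x)$. Their span $\mathcal W$ is stable under $\sigma$. By \eqref{eq:ev} and the hypothesis,
\begin{equation}\label{eq:orders}
\ord_a(\ev_a\sigma^hG)\geq J\qquad(0\le h<d,\quad 1\le a\le n-r-1).
\end{equation}
By induction on $h$ we have
\[
\sigma^hG=\sum_{k<r}C_k(x+h)\Big(\Phi_k+\sum_{\mu=0}^{h-1}\frac{Y+\mu\mathbf 1}{(x+\mu)^{k+3}}\Big).
\]
Form the $d\times(r+2)$ matrix of coordinates of $G,\dots,\sigma^{d-1}G$, and let $\delta\in\QQ(x)$ be a non-zero $d\times d$ minor. Put $T(x)=\prod_{\mu=0}^r(x+\mu)^{r+2}$. The columns belonging to the $\Phi_k$ consist of polynomials of degree at most $4n$. After multiplication by $T$, the other two columns consist of polynomials of degree at most $4n+\deg T$. Since $n\geq 2(r+1)$, it follows that $T^2\delta$ is a non-zero polynomial with
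\begin{equation}\label{eq:degree}
\deg(T^2\delta)\le4n(r+2)+2(r+1)(r+2)\le5n(r+2).
\end{equation}

Let $H\in\mathcal W$ be the element provided by Lemma \ref{lem:socle}. Its coordinates are polynomials. Moreover $\ev_aH$ is either $1$ or $a-x-\alpha$, so $\ord_a(\ev_aH)\le1$. By Cramer's rule,
\[
\delta H=\sum_{h<d}u_h\,\sigma^hG,
\]
where each $u_h$ is a polynomial expression in the coordinates of $H$ and of $G,\dots,\sigma^{d-1}G$. In particular, the $u_h$ are regular at the positive integers. Applying $\ev_a$ and using \eqref{eq:orders}, we obtain $\ord_a\delta\geq J-1$ for $1\le a\le n-r-1$. There are at least $n/2$ such points $a$, so
\[
\deg(T^2\delta)\geq\frac n2(J-1)=\frac n2(10r+21)>5n(r+2).
\]
This contradicts \eqref{eq:degree}.
\end{proof}

Now consider a linear relation between the columns of $\bM$, with coefficients $z_{i,k}\in\QQ$. Put $A_k=\sum_iz_{i,k}\binom{x-1}i$. The relation says that
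\[
\ord_a\Big(\sum_{k<r}A_k\,\partial^{[k]}(Ef_a)\Big)\geq J\qquad(1\le a\le n).
\]
By Leibniz's rule, the expression in brackets equals $\ev_aG$, where
\[
G=\sum_{k<r}C_k\Phi_k,\qquad C_k=(-1)^k\binom{k+2}2\sum_{k\le l<r}A_l\,\partial^{[l-k]}E .
\]
Each $C_k$ has degree at most $4n$, so Lemma \ref{lem:zero} shows that all the $C_k$ vanish. If some $A_k$ were non-zero, then for the largest such $k$ the polynomial $C_k$ would be a non-zero multiple of $A_kE$, which is impossible. So all the $A_k$ vanish, and hence so do all the $z_{i,k}$. The columns of $\bM$ are therefore linearly independent, which proves Proposition \ref{prop:rank}. \qed

\end{document}
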